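\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intro-thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title{Oda's conjecture for wonderful blow-ups\\ of products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oda's conjecture predicts that the multiplication of sections of two ample
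line bundles on a smooth projective toric variety is surjective. Equivalently,
every smooth lattice polytope is normal.

We prove the conjecture for all toric wonderful blow-ups of products of
projective spaces, and for iterated toric bundles built from them. There is no
restriction on the dimension, the Picard number or the lengths of edges.
We then show that every smooth unbounded lattice polyhedron can be truncated to
a smooth lattice polytope without changing its bounded faces. It follows that
the general conjecture, which we do not settle, is equivalent to an integral
separation theorem for unimodular triangulations.
\end{abstract}

\section{Introduction}

Monin and Smirnov~\cite{MS} describe the $K$-ring of a smooth complete toric
variety by means of a linear family of polytopes. In their model the tensor
product of line bundles is the Minkowski sum, and the Euler characteristic is
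the Ehrhart polynomial. For an ample bundle the lattice points of the polytope
also form a basis of sections, so one can ask whether the model describes the
multiplication of sections as well.

Let $M$ be a lattice. We say that a pair of lattice polyhedra
$P_1,P_2\subset M_\R$ \emph{splits} if
\[
(P_1\cap M)+(P_2\cap M)=(P_1+P_2)\cap M .
\]
For the polytopes of ample line bundles $L_1,L_2$ on a toric variety $X$, this
says that the map
\begin{equation}\label{eq:mult}
H^0(X,L_1)\otimes H^0(X,L_2)\longrightarrow H^0(X,L_1\otimes L_2)
\end{equation}
is onto. By \emph{Oda's conjecture}~\cite{Oda} we mean the statement that
\eqref{eq:mult} is onto whenever $X$ is smooth and both bundles are ample.

The conjecture is known for surfaces~\cite{Fakhruddin,HNPS}. Normality is known
for polytopes whose edges are long compared to the dimension~\cite{Gubeladze},
and for polytopes of diagonally split varieties~\cite{Payne}. Recently Curtis,
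Le and Lowen~\cite{CLL} proved the conjecture for generalized Bott towers, and
Corey and Payne~\cite{CP} proved normality of smooth reflexive polytopes of
dimension at most ten. It is not known whether the conjecture is preserved by
equivariant blow-ups, which can create simplex faces of large dimension with
edges of length one.

We do not prove the conjecture in general. We prove it for a large class of
such blow-ups (Sections~\ref{sec:block}--\ref{sec:split}), and we show that the
general case is equivalent to its unbounded version
(Section~\ref{sec:unbounded}).

\subsection{Wonderful blow-ups}

Let $X_0=\PP^{n_1}\times\dots\times\PP^{n_s}$. Let $X_{\B}\to X_0$ be obtained
by blowing up all torus-invariant subvarieties in order of increasing dimension.

\begin{intro-thm}[Theorem~\ref{thm:geometric}]
Let $X$ be a normal projective toric variety such that $X_\B\to X_0$ factors
through birational toric morphisms $X_\B\to X\to X_0$. Then \eqref{eq:mult} is
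surjective for all ample line bundles $L_1,L_2$ on $X$.
\end{intro-thm}

The theorem applies to the normalized blow-up of $X_0$ along the product of the
ideals of any collection of invariant subvarieties. In particular, it applies
to all wonderful models~\cite{DCP,Li} of arrangements of such subvarieties. It
extends to iterated toric bundles with these models as fibres
(Corollary~\ref{cor:towers}), a class which contains the generalized Bott
towers.

For $s=1$ the polytopes involved are generalized permutohedra, and the theorem
follows from polymatroid intersection~\cite{Edmonds}, even for nef bundles. For
$X_0=(\PP^1)^s$ they have a unit cube as a Minkowski summand, and one can
round coordinates. Neither argument covers the general case. The defining
functions are supermodular only locally, a product of unit simplices is too
small for rounding, and the statement fails for nef bundles
(Example~\ref{ex:demicube}).

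Our proof uses the theorem of Edmonds on the boundary of $P_1+P_2$, and then
moves inwards one lattice step at a time. Each step uses the shortest path
method for polymatroid intersection (see~\cite{Fujishige,Schrijver}). The new
ingredient is Lemma~\ref{lem:moves}. It lets us shorten a path by an exchange
inside a single factor of $X_0$, so that we never have to augment along the
whole path.

\subsection{Unbounded polyhedra and integral separation}

A smooth unbounded polyhedron can be cut off far away, but the cut is usually
singular. A resolution of these singularities may break the short edges, and
then one has to dilate the polyhedron, which changes the lattice point problem.
In Theorem~\ref{thm:truncation} we show that a resolution performed in the
right order needs no dilation. This has the following consequence.

\begin{intro-thm}[Theorem~\ref{thm:equivalence}]
The following statements are equivalent.
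\begin{enumerate}
\item[(i)] Every smooth lattice polytope is normal.
\item[(ii)] Every pair of smooth lattice polyhedra, bounded or not, with the
same normal fan splits.
\item[(iii)] Let $T$ be a unimodular triangulation of a lattice polytope, and
let $g\le f$ be integer functions on its lattice points. If $f$ is strictly
convex and $g$ is strictly concave with respect to $T$, then $g\le h\le f$ for
some integral affine function $h$.
\end{enumerate}
\end{intro-thm}

For the Freudenthal triangulation, (iii) is a case of the separation theorem
for L-convex functions~\cite{Murota}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyhedra and fans}

We use \cite{CLS} as a reference for toric geometry. Let $N$ be the lattice
dual to $M$. The support function of a polyhedron $P\subset M_\R$ is
$H_P(c)=\min_{x\in P}\langle x,c\rangle$. It is concave, and additive under
Minkowski sums. A full-dimensional pointed lattice polyhedron is \emph{smooth}
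if every cone of its normal fan is generated by part of a basis of $N$. A
lattice polytope $P$ is \emph{normal} if $(P,kP)$ splits for every $k\ge1$.

If $P_1$ and $P_2$ have the same normal fan, then $P_1+P_2$ is defined by the
sums of their corresponding facet inequalities.

\subsection{Supermodular functions}

For a finite set $E$, a vector $x\in\R^E$ and a subset $S\subset E$, we write
$x(S)=\sum_{a\in S}x_a$. We denote by $e_a$ the standard basis vectors and by
$\one_S$ the indicator vector of $S$.

Let $R$ be a finite set. A function $f\colon2^R\to\Z$ with $f(\varnothing)=0$
is \emph{supermodular} if $f(S)+f(T)\le f(S\cup T)+f(S\cap T)$ for all $S,T$.
Its base polytope is
\[
B(f)=\{y\in\R^R\mid y(R)=f(R),\ y(S)\ge f(S)\text{ for all }S\subset R\}.
\]

\begin{theorem}[Edmonds~\cite{Edmonds}; see
{\cite[Chapters 44 and 46]{Schrijver}}]\label{thm:edmonds}
Let $f,f_1,f_2\colon 2^R\to\Z$ be supermodular.
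\begin{enumerate}
\item[(i)] The polytope $B(f)$ is the convex hull of the points $y_\beta$.
Here $\beta$ runs over the maximal chains of subsets of $R$, and $y_\beta$ is
defined by $y_\beta(S)=f(S)$ for $S\in\beta$.
\item[(ii)] Every integer point of $B(f_1+f_2)$ is the sum of an integer point
of $B(f_1)$ and an integer point of $B(f_2)$.
\end{enumerate}
\end{theorem}

\section{Block permutohedra}\label{sec:block}

This section describes the polytopes of nef line bundles on $X_\B$, together
with their faces and their local structure at a lattice point.

\subsection{The linear family}

Fix a partition $E=E_1\sqcup\dots\sqcup E_s$ into nonempty \emph{blocks}, and
put
\[
\K=\{S\subset E\mid S\text{ contains no block}\}.
\]
For a chain $\gamma$ in $\K$, let $C_\gamma\subset\R^E$ be the cone generated by
the vectors $\one_S$ with $S\in\gamma$ and by the vectors $\pm\one_{E_i}$. These
cones cover $\R^E$: subtract from a vector its minimum on each block, and take
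the superlevel sets of the result.

Modulo the span of the $\one_{E_i}$, the cones $C_\gamma$ form the barycentric
subdivision $\B$ of the fan $\Sigma_0$ of $X_0=\prod_i\PP^{|E_i|-1}$. This is
the fan of $X_\B$.

\begin{definition}
A \emph{block permutohedron} is a lattice polytope $P\subset\R^E$ whose support
function is linear on every cone $C_\gamma$. Its \emph{data} $(\ell,f)$ are the
integers $\ell_i=H_P(\one_{E_i})$ and $f(S)=H_P(\one_S)$, $S\in\K$.
\end{definition}

A block permutohedron is recovered from its data as
\begin{equation}\label{eq:ineq}
P(\ell,f)=\{x\in\R^E\mid x(E_i)=\ell_i\text{ for all }i,\quad
x(S)\ge f(S)\text{ for all }S\in\K\}.
\end{equation}
A Minkowski sum of block permutohedra is again a block permutohedron, and the
data add. If $S\cup T\in\K$, then concavity of $H_P$ gives
\begin{equation}\label{eq:supermod}
f(S)+f(T)\le H_P(\one_S+\one_T)=f(S\cup T)+f(S\cap T).
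\end{equation}

A maximal chain $\gamma$ in $\K$ adds elements one at a time, until exactly one
element of each block is left. So for any integers $\ell_i$ and $f(S)$ with
$f(\varnothing)=0$, the equations
\[
x(E_i)=\ell_i\quad(1\le i\le s),\qquad x(S)=f(S)\quad(S\in\gamma)
\]
have a unique solution $v_\gamma(\ell,f)$, and this solution is integral.

\begin{lemma}\label{lem:data}
The integers $(\ell,f)$ are the data of a block permutohedron if and only if
$v_\gamma(\ell,f)\in P(\ell,f)$ for all maximal chains $\gamma$. In this case
$P(\ell,f)$ is the convex hull of these points.
\end{lemma}

\begin{proof}
For a block permutohedron, $v_\gamma$ is the gradient of the support function
on $C_\gamma$, so it is a vertex. Conversely, if $v_\gamma\in P(\ell,f)$, then
$v_\gamma$ minimizes every $c\in C_\gamma$ over $P(\ell,f)$. If this holds for
all $\gamma$, then $P(\ell,f)$ and $\conv(v_\gamma)$ have the same support
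function, which equals $\langle v_\gamma,\cdot\rangle$ on $C_\gamma$.
\end{proof}

The simplex $\Delta_i=\conv(e_a\mid a\in E_i)$ is a block permutohedron. It has
$f=0$, $\ell_i=1$ and $\ell_j=0$ for $j\ne i$.

\begin{definition}
A block permutohedron is \emph{padded} if it equals $Q+\Delta_1+\dots+\Delta_s$
for some block permutohedron $Q$.
\end{definition}

\begin{lemma}\label{lem:padded}
A block permutohedron $P$ whose normal fan refines $\Sigma_0$ is padded.
\end{lemma}

\begin{proof}
Put $\Delta=\Delta_1+\dots+\Delta_s$. The function $H_P-H_\Delta$ is linear and
integral on each $C_\gamma$. It suffices to check that it is concave across
each wall of $\B$.

If the wall does not lie in a wall of $\Sigma_0$, then $H_\Delta$ is linear
across it. Otherwise the gradient of $H_\Delta$ jumps by a primitive vector
$e_a-e_b$. The gradient of $H_P$ jumps by an integer multiple of this vector.
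The multiple is positive, because $H_P$ is concave and the normal fan of $P$
refines $\Sigma_0$. So the difference is concave in both cases.
\end{proof}

\subsection{Slices of faces}

Let $R\in\K$. The set $E'=E\setminus R$ is partitioned into the nonempty blocks
$E_i\setminus R$. The corresponding family $\K'$ consists of the sets
$U\subset E'$ with $U\cup R\in\K$.

Let $P$ be a block permutohedron with data $(\ell,f)$.
By~\eqref{eq:supermod}, the restriction $f|_R$ of $f$ to subsets of $R$ is
supermodular. For $y\in B(f|_R)$ put
\[
\ell_i^y=\ell_i-y(R\cap E_i),\qquad f'(U)=f(U\cup R)-f(R)\quad(U\in\K').
\]

\begin{lemma}\label{lem:slice}
For every integer point $y\in B(f|_R)$, the slice
$P^y=\{x\in\R^{E'}\mid (y,x)\in P\}$ is a block permutohedron with data
$(\ell^y,f')$. If $P$ is padded, then so is $P^y$.
\end{lemma}

\begin{proof}
Since $y(R)=f(R)$, we have $P^y\subset P(\ell^y,f')$. Fix a maximal chain
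$\gamma'$ in $\K'$. The point $\bigl(y,v_{\gamma'}(\ell^y,f')\bigr)$ is an
affine function of $y\in B(f|_R)$. At $y=y_\beta$ it is the vertex
$v_\gamma(\ell,f)$ of $P$, where $\gamma$ consists of $\beta$ followed by the
sets $U\cup R$ with $U\in\gamma'$.

By Theorem~\ref{thm:edmonds}(i), this point lies in $P$ for every
$y\in B(f|_R)$. Hence $P^y$ contains all the points $v_{\gamma'}(\ell^y,f')$,
and the first claim follows from Lemma~\ref{lem:data}.

If $P=Q+\sum_i\Delta_i$, then $Q$ has data $(\ell_i-1,f)$. By the first claim,
$Q^y$ is a block permutohedron with data $(\ell_i^y-1,f')$. Adding to it the
simplices of the blocks $E_i\setminus R$ gives $P^y$.
\end{proof}

\subsection{Tight sets and exchanges}

Let $m$ be a point of a block permutohedron with data $(\ell,f)$. A set
$S\in\K$ is \emph{tight at $m$} if $m(S)=f(S)$. We denote by $R(m)$ the union of
all sets that are tight at $m$.

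\begin{lemma}\label{lem:free}
If $Q$ is a block permutohedron and $m\in Q+\Delta_j$, then
$E_j\not\subset R(m)$.
\end{lemma}

\begin{proof}
The polytopes $Q$ and $Q+\Delta_j$ have the same function $f$. Write
$m=q+\delta$ with real points $q\in Q$ and $\delta\in\Delta_j$. Choose
$a\in E_j$ with $\delta_a>0$. Then $m(S)>q(S)\ge f(S)$ for every $S\in\K$
containing $a$.
\end{proof}

Now let $P$ be padded and let $m\in P$. Lemma~\ref{lem:free} gives
$R(m)\in\K$, so~\eqref{eq:supermod} applies to any two tight sets $S,T$:
\[
m(S\cup T)+m(S\cap T)=f(S)+f(T)\le f(S\cup T)+f(S\cap T).
\]
Thus the tight sets are closed under union and intersection. In particular,
$R(m)$ is tight, and every $u\in R(m)$ lies in a smallest tight set, which we
denote by $T_m(u)$.

\begin{lemma}\label{lem:moves}
Let $P$ be padded and let $m\in P\cap\Z^E$.
\begin{enumerate}
\item[(i)] If $a\notin R(m)$ and $b$ lies in the block of $a$, then
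$m-e_a+e_b\in P$.
\item[(ii)] Let $w\in R(m)$ and $x\in T_m(w)$. Then the block of $x$ contains an
element $x'\notin R(m)$ such that $m'=m+e_x-e_{x'}$ lies in $P$ and
$w\notin R(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By integrality, $m(S)\ge f(S)+1$ for every $S\in\K$ containing $a$.

(ii) Write $P=Q+\sum_k\Delta_k$. Let $w\in E_i$ and $x\in E_j$, where possibly
$i=j$, and put $y=m-e_w+e_x$. A set that contains $w$ but not $x$ is not tight
at $m$. Hence $y(S)\ge f(S)$ for all $S\in\K$. Comparing block sums
in~\eqref{eq:ineq}, we get
\[
y\in\Bigl(Q+\sum_{k\ne i}\Delta_k\Bigr)+\Delta_j .
\]
By Lemma~\ref{lem:free}, some $x'\in E_j$ lies in no set that is tight at $y$.
The set $R(m)$ contains both $w$ and $x$, so it is tight at $y$. Therefore
$x'\notin R(m)$.

The vector $y-e_{x'}$ still satisfies all the inequalities
in~\eqref{eq:ineq}. The vector $m'=(y-e_{x'})+e_w$ has the same block sums as
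$m$, so it lies in $P$. Finally, $m'(S)\ge f(S)+1$ whenever $w\in S$.
\end{proof}

\section{Splitting of lattice points}\label{sec:split}

In this section $P_1$ and $P_2$ are padded block permutohedra on the same
blocks, with functions $f_1$ and $f_2$. A \emph{decomposition} of a point $z$ is
an expression $z=m^1+m^2$ with $m^k\in P_k\cap\Z^E$. Tight sets at $m^k$ refer
to $P_k$, and tight sets at $z$ refer to $P_1+P_2$.

\subsection{Freeing an element}

\begin{proposition}\label{prop:key}
Suppose that $z$ has a decomposition and that $a\notin R(z)$. Then $z$ has a
decomposition with $a\notin R(m^1)\cap R(m^2)$.
\end{proposition}

\begin{proof}
To a decomposition $(m^1,m^2)$ we attach the set $D=R(m^1)\cap R(m^2)$ and a
directed graph on $E$. The graph has an arrow from each $u\in D$ to every
element of $T_{m^1}(u)\cup T_{m^2}(u)$.

We claim that some path, possibly of length zero, leads from $a$ to
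$E\setminus D$. Otherwise the set $Y$ of elements reachable from $a$ lies in
$D$, and
\[
Y=\bigcup_{u\in Y}T_{m^1}(u)=\bigcup_{u\in Y}T_{m^2}(u).
\]
Then $Y$ is tight at both $m^1$ and $m^2$, and hence at $z$. This contradicts
$a\notin R(z)$.

Among all decompositions and all such paths, choose a path
$a=u_0,u_1,\dots,u_d$ of minimal length. We must show that $d=0$.

Suppose that $d\ge1$, and put $w=u_{d-1}$ and $x=u_d$. By symmetry we may assume
that $x\in T_{m^1}(w)$. Then $x\in R(m^1)$. Since $x\notin D$, we have
$x\notin R(m^2)$. Take $x'$ from Lemma~\ref{lem:moves}(ii) applied to $m^1$,
and put
\[
n^1=m^1+e_x-e_{x'},\qquad n^2=m^2-e_x+e_{x'} .
\]
By the two parts of that lemma, $(n^1,n^2)$ is a decomposition of $z$, and
$w\notin R(n^1)$. Neither $x$ nor $x'$ lies in $D$, so $n^k$ and $m^k$ agree on
$D$.

Let $t\le d-2$ and $k\in\{1,2\}$. Since $d$ is minimal, $T_{m^k}(u_t)\subset D$.
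So a subset of $T_{m^k}(u_t)$ is tight at $n^k$ exactly when it is tight at
$m^k$. It follows that $u_t\in R(n^k)$ and $T_{n^k}(u_t)=T_{m^k}(u_t)$.

Therefore $u_0,\dots,u_{d-1}$ is a path in the graph of $(n^1,n^2)$. It ends at
$w\notin R(n^1)\cap R(n^2)$, which contradicts the minimality of $d$.
\end{proof}

\subsection{The splitting theorem}

\begin{theorem}\label{thm:main}
Every pair $(P_1,P_2)$ of padded block permutohedra splits. In particular,
every padded block permutohedron is normal.
\end{theorem}

\begin{proof}
We use induction on $|E|$. If all blocks are singletons, then the polytopes are
points. So we may fix two distinct elements $a,b$ of one block. Let $z$ be a
lattice point of $P_1+P_2$.

\emph{Case 1: some nonempty set $R$ is tight at $z$.} Then $z|_R$ lies in
$B(f_1|_R+f_2|_R)$. By Theorem~\ref{thm:edmonds}(ii), we can write
$z|_R=y^1+y^2$ with integer points $y^k\in B(f_k|_R)$. By
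Lemma~\ref{lem:slice}, the slices $P_1^{y^1}$ and $P_2^{y^2}$ are padded block
permutohedra on $E'=E\setminus R$. For $U\in\K'$ we have
\[
z(U)=z(U\cup R)-z(R)\ge f_1'(U)+f_2'(U).
\]
The block sums of $z|_{E'}$ are those of $P_1^{y^1}+P_2^{y^2}$, so $z|_{E'}$
lies in this polytope. By induction, $z|_{E'}=x^1+x^2$ with integer points
$x^k\in P_k^{y^k}$. Then $z=(y^1,x^1)+(y^2,x^2)$ is a decomposition.

\emph{Case 2: no nonempty set is tight at $z$.} Since $P_1+P_2$ is bounded, we
may use descending induction on the coordinate $z_a$. The point $z'=z+e_a-e_b$
lies in $P_1+P_2$ by Lemma~\ref{lem:moves}(i). It has a decomposition, either
by Case~1 or by the descending induction.

For every $S\in\K$ containing $a$ we have $z'(S)\ge z(S)>f_1(S)+f_2(S)$. Hence
$a\notin R(z')$. By Proposition~\ref{prop:key}, there is a decomposition
$z'=m^1+m^2$ in which, say, $a\notin R(m^1)$. By Lemma~\ref{lem:moves}(i),
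\[
z=(m^1-e_a+e_b)+m^2
\]
is a decomposition.

The last claim follows because positive multiples of a padded block
permutohedron are padded.
\end{proof}

\begin{example}\label{ex:demicube}
Take three blocks of size two, and use one coordinate from each block. Then
$\B$ is the fan of Weyl chambers of type $B_3$. The tetrahedron
\[
Q=\conv\{(0,0,0),(1,1,0),(1,0,1),(0,1,1)\}
\]
is a block permutohedron, since its edges are parallel to roots. All its
lattice points have even coordinate sum, while $(1,1,1)\in2Q$. So $(Q,Q)$ does
not split, and the padding hypothesis cannot be omitted.
\end{example}

\subsection{Application to toric varieties}

\begin{theorem}\label{thm:geometric}
Let $X$ be a projective toric variety whose fan refines $\Sigma_0$ and is
refined by $\B$. Then \eqref{eq:mult} is surjective for all ample line bundles
$L_1,L_2$ on $X$. This holds in particular if $X$ is the normalized blow-up of
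$X_0$ along a product of ideals of torus-invariant subvarieties.
\end{theorem}

\begin{proof}
The polytope of $L_k$ is a lattice polytope in the space
$\{x\in\R^E\mid x(E_i)=0\text{ for all }i\}$, and its normal fan is the fan of
$X$. So it is a block permutohedron, and it is padded by
Lemma~\ref{lem:padded}. Now apply Theorem~\ref{thm:main}.

A proper invariant subvariety of $X_0$ is defined by the vanishing of the
coordinates in a nonempty set $S\in\K$. The order function of its ideal is
\[
c\longmapsto\min_{a\in S}\Bigl(c_a-\min_{b\in E_{i(a)}}c_b\Bigr),
\]
where $E_{i(a)}$ is the block of $a$. This function is linear on each
$C_\gamma$. The fan of the normalized blow-up is the coarsest subdivision of
$\Sigma_0$ on which the order functions of the given ideals are linear. Hence
it is refined by $\B$.
\end{proof}

The usual slicing argument extends this result to bundles.

\begin{corollary}\label{cor:towers}
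Oda's conjecture holds for every projective iterated toric bundle whose
successive fibres are smooth varieties as in Theorem~\ref{thm:geometric}.
\end{corollary}

\begin{proof}
It suffices to treat a toric bundle $X\to Y$ with fibre $F$, where $Y$ and $F$
are smooth and satisfy the conjecture. The maximal cones of $X$ have the form
$\sigma+\hat\tau$. Here $\sigma$ is a maximal cone of $F$, and $\hat\tau$ is the
lift of a maximal cone $\tau$ of $Y$. The polytope $P$ of an ample bundle on
$X$ projects onto the polytope $P_F$ of its restriction to $F$.

For $y\in P_F$, let $v_\tau(y)$ be the point over $y$ that lies on the facet
hyperplanes of $P$ given by the rays of $\hat\tau$. It is affine in $y$, and it
is integral when $y$ is. If $y$ is a vertex of $P_F$, then $v_\tau(y)$ is a
vertex of $P$, at which the inequalities for the other rays of $Y$ are strict.
By convexity, they are strict for all $y\in P_F$. So the slice of $P$ over any
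lattice point of $P_F$ is a lattice polytope whose normal fan is the fan of $Y$.

Given a lattice point $z\in P_1+P_2$, decompose its projection as $y^1+y^2$.
Then $z$ satisfies the sums of the facet inequalities of the slices over $y^1$
and $y^2$. So $z$ lies in the sum of these slices, and it decomposes there.
\end{proof}

\section{Unbounded polyhedra}\label{sec:unbounded}

We now turn to arbitrary smooth polyhedra.

\subsection{Smooth truncation}

\begin{theorem}\label{thm:truncation}
Let $P_1,\dots,P_k$ be smooth lattice polyhedra with a common normal fan
$\Sigma$. There are a smooth complete fan $\Sigma'\supset\Sigma$ and negative
integers $\psi(w)$, one for each new ray generator $w$, such that for all large
integers $t$ the sets
\[
P_j(t)=\{x\in P_j\mid\langle x,w\rangle\ge t\,\psi(w)\text{ for all new }w\}
\]
are lattice polytopes with normal fan $\Sigma'$.
\end{theorem}

\begin{proof}
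The support $\sigma$ of $\Sigma$ is a full-dimensional convex cone, and we may
assume that $\sigma\ne N_\R$. For a face $\tau$ of $\sigma$, let $N_\tau$ be the
lattice $N\cap\operatorname{span}\tau$.

Consider subdivisions of $N_\R$ into cones of the form
\[
(\tau,W)=\tau+\cone(W).
\]
Here $\tau$ is a face of $\sigma$, and $W$ is linearly independent modulo
$\operatorname{span}\tau$. The sets $W$ are subsets of one finite list of
lattice vectors, which represent distinct rays modulo the lineality space of
$\sigma$. We require that $\sigma$ is one of the cones, and that the cones form
a projective fan modulo this lineality space.

Such a subdivision exists. Choose a lattice vector $w_0$ with $-w_0$ in the
interior of $\sigma$, and take the normal fan of the pyramid
$\{x\in\sigma^\vee\mid\langle x,w_0\rangle\ge-1\}$.

Let $\mu(\tau,W)$ be the index of the subgroup generated by $W$ in its
saturation in $N/N_\tau$. We make all these indices equal to one. We follow the
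usual toric resolution procedure~\cite[\S11.1]{CLS}, but treat the largest
faces $\tau$ first.

Among the cones with $\mu>1$, choose $(\tau,W)$ for which the pair
$(\dim\tau,\mu)$ is lexicographically maximal. There is a lattice vector
\[
w=v+\sum_{w_i\in W}\alpha_iw_i,\qquad v\in\operatorname{span}\tau,\quad
0\le\alpha_i<1,
\]
for which $W_0=\{w_i\mid\alpha_i>0\}$ is nonempty. After adding a lattice point
of $\tau$, we may assume that $v$ lies in the relative interior of $\tau$.

A cone $(\tau^+,W^+)$ that contains $w$ satisfies $\tau^+\supset\tau$ and
$W^+\supset W_0$. The vector $w$ shows that $\mu(\tau^+,W^+)>1$. By the choice
of $\tau$, it follows that $\tau^+=\tau$.

Perform the star subdivision at $w$. (If $w$ represents an existing ray, this
only changes its generator.) The subdivision preserves projectivity, leaves
$\sigma$ intact and removes $(\tau,W)$. The new cones have the form
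$(\tau',W'\cup\{w\})$, where $(\tau',W')$ is a face, not containing $w$, of a
cone $(\tau,W^+)$ that contains $w$. Either $\dim\tau'<\dim\tau$, or
$\tau'=\tau$ and $W'$ omits some $w_i\in W_0$. In the second case
\[
\mu(\tau,W'\cup\{w\})\le\mu\bigl(\tau,(W^+\setminus\{w_i\})\cup\{w\}\bigr)
=\alpha_i\,\mu(\tau,W^+)<\mu(\tau,W).
\]
So every new cone has a smaller pair $(\dim\tau,\mu)$. After finitely many
steps we reach a subdivision $\Gamma$ in which $\mu=1$ for all cones.

Let $\Sigma'$ consist of the cones $\rho+\cone(W)$, where $(\tau,W)\in\Gamma$,
$\rho\in\Sigma$ and $\rho\subset\tau$. On each cone of $\Gamma$ this is a
product subdivision, and these subdivisions agree on common faces. So $\Sigma'$
is a complete fan containing $\Sigma$. It is smooth, because the generators of
$\rho$ are part of a basis of $N_\tau$, and $W$ is part of a basis of
$N/N_\tau$.

Let $\psi$ be an integral support function that is strictly concave on $\Gamma$
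and vanishes on $\sigma$. It is negative on the new rays. Extend $H_{P_j}$ to a
function $H_j$ that is linear on the cones of $\Sigma'$ and zero on the new
rays. This function is integral. It is strictly concave across every wall of
$\Sigma'$ that does not lie in a wall of $\Gamma$. Across the remaining walls
$\psi$ is strictly concave. Hence $H_j+t\psi$ is strictly concave on $\Sigma'$
for large $t$, and it is then the support function of $P_j(t)$.
\end{proof}

\subsection{Integral separation}

A function on the vertices of a triangulation $T$ is \emph{strictly convex} if
its piecewise linear extension is convex and its domains of linearity are the
maximal simplices of $T$. Strict concavity is defined in the same way.

\begin{theorem}\label{thm:equivalence}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every smooth lattice polytope is normal.
\item[(ii)] Every pair of smooth lattice polyhedra with the same normal fan
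splits.
\item[(iii)] Let $T$ be a unimodular triangulation of a lattice polytope, and
let $g\le f$ be integer functions on its lattice points. If $f$ is strictly
convex and $g$ is strictly concave with respect to $T$, then $g\le h\le f$ for
some integral affine function $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $z$ be a lattice point of $P_1+P_2$. For large $t$ it
satisfies the facet inequalities of $P_1(t)+P_2(t)$. The Cayley polytope
\[
\conv\bigl(P_1(t)\times\{0\}\ \cup\ P_2(t)\times\{1\}\bigr)
\]
is smooth, and its second dilate contains $(z,1)$. By (i), this point is the sum
of two lattice points of the Cayley polytope. They lie at heights $0$ and $1$,
so they give a decomposition of $z$.

(ii)$\Rightarrow$(iii). In the space of affine functions, consider the polyhedra
$P_1=\{h\le f\}$ and $P_2=\{h\le-g\}$. They are smooth lattice polyhedra, and
up to sign their common normal fan is the fan over $T$. Their sum
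$\{h\le f-g\}$ contains $0$. A decomposition $0=h+(-h)$ gives $g\le h\le f$.

(iii)$\Rightarrow$(i). We show that a pair of smooth lattice polytopes with the
same normal fan splits. Let $z$ be a lattice point of $P_1+P_2$. After passing
to faces, we may assume that $z$ is an interior point.

Using lattice distances to the facets as coordinates, write
$P_k=\{x\in\R^r_{\ge0}\mid Ax=b_k\}$, where $A\colon\Z^r\to\Z^{r-n}$ is
surjective and $n=\dim P_k$. The two systems have the same feasible bases. Each
such basis is unimodular, and its basic solutions are positive on it. These
properties persist if a column of $A$ is repeated; this is the wedge
construction (cf.~\cite{HM}).

Repeat the $i$-th column $z_i$ times. A decomposition of $(1,\dots,1)$ for the
new pair yields a decomposition of $z$, by summing over the copies of each
column. So we may assume that $z=(1,\dots,1)$.

Now $P_1+P_2-z$ is reflexive. Let $v_1,\dots,v_r$ be the primitive generators of
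its normal fan. The cones of this fan induce a unimodular triangulation $T$ of
$\conv(v_1,\dots,v_r)$, with vertices $0,v_1,\dots,v_r$. Choose a lattice point
$p\in P_1$, and put
\[
f(0)=g(0)=0,\qquad f(v_i)=p_i,\qquad g(v_i)=p_i-1 .
\]
Then $-f$ is the support function of $P_1-p$, and $g$ is the support function of
$P_2-(z-p)$. So (iii) applies.

The resulting function $h$ vanishes at $0$, so it is linear, and the vector
$(h(v_i))_i$ lies in $\ker A$. Hence the vector $x$ with $x_i=p_i-h(v_i)$
satisfies $Ax=b_1$ and has all entries in $\{0,1\}$. Therefore $z=x+(z-x)$ is a
decomposition.
\end{proof}

\end{document}
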